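\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}

\title{Convergence and near-optimality of the randomized Arnoldi method
for matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
In this paper, we prove that the randomized Arnoldi approximation of $f(A)b$,
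also known as sketched FOM, converges without any assumption on the location of
the sketched Ritz values, provided that the last factor of the sketch is
Gaussian. For a diagonalizable matrix and all functions at once, its error is
within a polynomial in the number of steps, times the eigenvector condition
number, of a weighted best approximation error. We show that this last quantity
is a worst-case lower bound for every method that uses the same Krylov space.
For a general matrix we obtain the Bernstein--Walsh rate on the numerical
range, on a pseudospectrum, or on any other spectral set, and we prove
convergence of the restarted method for long enough cycles. The near-optimality
bound is false for deterministic Arnoldi and for a sparse sign sketch used
alone.

\section{Introduction}

The action of a matrix function on a vector is needed in many computations,
such as time integration, lattice quantum chromodynamics and the sampling of
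Gaussian fields. Given a large, possibly non-symmetric matrix $A$, a unit vector
$b$ and a function $f$, the problem is to approximate
\begin{equation}
  x=f(A)b
\end{equation}
from products with $A$. The standard tool is the Arnoldi method, which evaluates
$f$ on the orthogonal projection of $A$ onto the Krylov subspace
$\Kr_k=\operatorname{span}\{b,Ab,\dots,A^{k-1}b\}$, see \cite{Saad}. The
eigenvalues of the projected matrix, called Ritz values, lie in the numerical
range $W(A)$. The error is then bounded by a constant times the error of best
polynomial approximation of $f$ on $W(A)$ \cite{BR,CP}. This bound says nothing
when $W(A)$ meets a singularity of $f$, as it does for the sign function.

The cost of orthogonalization can be lowered by sketching \cite{BG,NT}. One
asks that the basis $V$ be orthonormal only after multiplication by a short
random matrix $\Om$. This gives a randomized Arnoldi factorization and an
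approximation
\begin{equation}\label{eq:intro}
  AV=VH+re_k^T,\qquad x_k=\|\Om b\|\,Vf(H)e_1 ,
\end{equation}
introduced in \cite{GS,CKN} and referred to as sketched FOM. The projection is
now oblique. If $\Om$ has distortion $\varepsilon$, the eigenvalues of $H$ can
leave $W(A)$ by a distance of order $\varepsilon\|A\|$. Since $\varepsilon$ is a
constant in practice, they can reach the branch cut of the square root or of the
logarithm even when $A$ is positive definite. Whether $x_k$ converges for such
functions is the basic open question about the method.

Existing results avoid this difficulty in different ways. The convergence
theorem of \cite{GS} concerns another approximation, based on sketched GMRES and
quadrature, for Stieltjes functions of positive real matrices. In \cite{PSS},
$H$ is described as a rank-one modification of a projected matrix, and
convergence is studied mainly for the exponential. In \cite{CKN,GKSS}, an
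additional large least squares problem is solved so as to recover the
deterministic approximation. Restarted versions are proposed in
\cite{GMAM,GLN}. The analysis of \cite{GLN} treats a harmonic variant and uses
that the sketched harmonic Ritz values lie in the right half-plane. We are not
aware of an a priori bound for \eqref{eq:intro} that allows Ritz values to fall
outside the domain of analyticity of $f$. Even without sketching, near-optimality
is known mainly for special functions of Hermitian matrices \cite{ACGMM} and,
for the best of the first $k$ iterates, for linear systems \cite{CM}.

In this article, we answer the question for sketches $\Om=GS$, where $S$ is any
subspace embedding and $G\in\F^{d\times s}$ is a small Gaussian matrix. We start
from the idea that de Damas and Grigori \cite{dDG} use for eigenvalue problems.
A randomized Arnoldi factorization is an exact Arnoldi factorization for the
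sketched inner product, so the characteristic polynomial $\hat p$ of $H$ is the
monic minimizer of $\|\Om p(A)b\|$, and restarting applies a polynomial filter.
We observe that this makes $\hat p$ a Gaussian polynomial in the
sketch-orthonormal basis. We then show that its zeros are good interpolation
nodes wherever they lie.

To state the results, let $\|A\|\le1$, let $D=\{|z|\le 2\}$, and define
\begin{equation}\label{eq:rho}
  \rho_k(z)=\min_{\deg q<k,\ q(z)=1}\|q(A)b\|,\qquad
  E_k(f)=\inf_{\deg p<k}\ \sup_{z\in D}\ \rho_k(z)\,|f(z)-p(z)| .
\end{equation}
The weight $\rho_k(z)$ is the residual norm of $k-1$ steps of GMRES for the
matrix $zI-A$. If $A$ has eigenvector condition number $\kappa$, we prove that
with probability about $1-\delta$, for all functions $f$ simultaneously,
\begin{equation}\label{eq:introbound}
  \|f(A)b-x_k\|\le 34\,\kappa\,k^{7/2}\sqrt d\,\delta^{-1}E_k(f)
\end{equation}
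(see Theorem~\ref{th:diag}). No smoothness of $f$ is required. Conversely, no
method that sees only $b,\dots,A^{k-1}b$ can guarantee an error below $E_k(f)/2$
(see Theorem~\ref{th:lower}). Theorem~\ref{th:general} replaces $\kappa$ by
resolvent norms and allows unbounded $f$. It implies geometric convergence at the
rate of best polynomial approximation on any spectral set of $A$ (see
Corollary~\ref{cor:rate}). For a complex Gaussian factor and functions given by
Cauchy integrals, we show that the loss is only $7\sqrt d$ per cycle and that
the restarted method converges for long enough cycles (see
Theorem~\ref{th:restart}). All results are in exact arithmetic, and the power of
$k$ in \eqref{eq:introbound} is not optimized.

Several ingredients have earlier sources. For Hermitian matrices without
sketching, a bound like \eqref{eq:introbound} follows from the Gauss quadrature
argument of Erd\H{o}s and Tur\'an \cite{ET}. The use of Koebe's theorem away
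from critical values goes back to Smale \cite{Smale}. Randomness is known to
regularize non-normal eigenvalue problems \cite{BGKS} and the extraction of an
eigenpair from a subspace \cite{Shao}. The lower bound is modelled on the
maximal mass property of Christoffel functions \cite{Akh}, and the contour
integral form of the error is classical \cite{EE,FGS}.

The rest of the paper proceeds as follows. Section~\ref{sec:prelim} fixes
notations and recalls the results that we cite. Section~\ref{sec:method}
describes the method and proves the interpolation property of its Ritz values.
Section~\ref{sec:analysis} derives the upper and lower bounds, and
section~\ref{sec:restart} treats restarts. Section~\ref{sec:examples} gives
examples, one of which shows that the Gaussian factor cannot be dropped.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $\F$ for $\R$ or $\C$ and $\|\cdot\|$ for the $2$-norm. Throughout,
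$A\in\F^{n\times n}$ and $b\in\F^n$ satisfy $\|A\|\le 1$ and $\|b\|=1$. Only an
upper bound on $\|A\|$ is used, so any bounded region of interest can be brought
inside $D$ by scaling. We assume that $\dim\Kr_{k+1}=k+1$, since otherwise the
Arnoldi process stops with the exact result. The space of complex polynomials of
degree at most $j$ is $\PP_j$, and $da$ is area measure. Note that
$0<\rho_k\le1$.

If $\varphi_0,\dots,\varphi_{k-1}$ is an orthonormal basis of $\PP_{k-1}$ for
some inner product with norm $\|\cdot\|_*$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:christoffel}
  \min_{q\in\PP_{k-1},\ q(z)=1}\|q\|_*
  =\Big(\sum_{j<k}|\varphi_j(z)|^2\Big)^{-1/2}.
\end{equation}

\subsection{Polynomial interpolation}

Let $P$ be a polynomial with simple zeros. For a zero $\theta$ and a function
$h$ defined at the zeros, we set
\[
  \ell_\theta(\lambda)=\frac{P(\lambda)}{(\lambda-\theta)P'(\theta)},\qquad
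  \I h=\sum_{P(\theta)=0}h(\theta)\,\ell_\theta .
\]
The operator $\I$ reproduces polynomials of degree less than $\deg P$. For
$h_\zeta(\lambda)=1/(\zeta-\lambda)$ with $P(\zeta)\neq0$,
\begin{equation}\label{eq:resolvent}
  h_\zeta(\lambda)-\I h_\zeta(\lambda)=\frac{P(\lambda)}{P(\zeta)(\zeta-\lambda)} .
\end{equation}

We use three results from complex analysis.
\begin{itemize}
\item Koebe's theorem \cite{Duren}. If $u$ is holomorphic and injective on
$\{|t|<\tau\}$, its image contains the open disc of radius $\tau|u'(0)|/4$
centered at $u(0)$.
\item The Cauchy--Green formula. If $u$ is Lipschitz with compact support, then
$u(\lambda)=-\frac1\pi\int\bar\partial u(\zeta)(\zeta-\lambda)^{-1}da(\zeta)$
for every $\lambda\in\C$.
\item The growth of Fekete polynomials \cite[Section 5.5]{Ransford}. Let $\W$ be
compact with connected complement. Assume that the Green function $g$ of the
complement, with pole at infinity, is continuous when extended by $0$ on $\W$.
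We call such a set \emph{regular}. For $0<\gamma'<\gamma''$ there is a constant
$C_1$ such that, for every $k$, some $q\in\PP_{k-1}$ satisfies
\begin{equation}\label{eq:fekete}
  \max_\W|q|\le1,\qquad |q(z)|\ge e^{\gamma'k}/C_1\quad\text{whenever }g(z)\ge\gamma''.
\end{equation}
\end{itemize}

\subsection{Sketching}

\begin{definition}
A matrix $\Om$ is an $\varepsilon$-embedding for a subspace if
$(1-\varepsilon)\|x\|^2\le\|\Om x\|^2\le(1+\varepsilon)\|x\|^2$ for every $x$ in
that subspace.
\end{definition}

\begin{definition}\label{def:sketch}
A \emph{Gaussian-terminated sketch} is a product $\Om=GS$. Here
$S\in\F^{s\times n}$ is a $1/2$-embedding for $\Kr_{k+1}$. The matrix
$G\in\F^{d\times s}$, $d\ge k$, is independent of $S$ and has independent
centered Gaussian entries of variance $1/d$, circularly symmetric if $\F=\C$.
\end{definition}

The choice $S=I$ is the usual Gaussian sketch. One may also take for $S$ a
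sparse sign matrix or a subsampled Hadamard transform with $s=O(k\log k)$ rows,
up to logarithmic factors, see \cite[Sections 8, 9]{MT}. The factor $G$ then
adds $O(dsk)$ operations, independently of $n$. If $S$ is a $1/5$-embedding and
$d\ge C(k+\log(1/\delta))$ for an absolute constant $C$, then $\Om$ is a
$1/2$-embedding for $\Kr_{k+1}$ with probability at least $1-\delta$ \cite{MT}.
Below, all probabilities are conditional on $S$.

\section{The randomized Arnoldi approximation and its Ritz values}\label{sec:method}

This section recalls the method, identifies the law of its characteristic
polynomial, and bounds the associated Lagrange polynomials.

\subsection{Main algorithm}

\begin{algorithm}[htbp]
\caption{Randomized Arnoldi approximation of $f(A)b$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $A$, $b$, $f$, the number of steps $k$, a sketch $\Om$.
\STATE Set $v_1=b/\|\Om b\|$
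\FOR{$j=1,\dots,k$}
\STATE With $V=[v_1,\dots,v_j]$, set $H(1:j,j)=(\Om V)^*\Om Av_j$ and
$r=Av_j-VH(1:j,j)$
\STATE If $j<k$, set $H(j+1,j)=\|\Om r\|$ and $v_{j+1}=r/\|\Om r\|$
\ENDFOR
\STATE Return $x_k=\|\Om b\|\,Vf(H)e_1$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} produces the factorization \eqref{eq:intro} with
$(\Om V)^*\Om V=I$ and $(\Om V)^*\Om r=0$. The vector $x_k$ depends only on
$A$, $b$, $f$, $k$ and $\Om$. Our results therefore also apply to the cheaper
implementations that start from a non-orthogonal basis of $\Kr_k$ \cite{GS,PSS}.

Since $H$ is Hessenberg, $q(A)v_1=Vq(H)e_1$ for $q\in\PP_{k-1}$. Hence
\begin{equation}\label{eq:interp}
  x_k=(\I f)(A)b ,
\end{equation}
where $\I$ interpolates at the eigenvalues of $H$, provided that they are
simple. In degree $k$ the same computation and the Cayley--Hamilton theorem show
that $\hat p(A)b$ is a multiple of $r$. Thus $\Om\hat p(A)b\perp\Om\Kr_k$, which
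is the minimization property
\begin{equation}\label{eq:min}
  \hat p=\arg\min\{\|\Om p(A)b\| : p\text{ monic of degree }k\}
\end{equation}
of \cite[Theorem 5.2]{dDG}.

\subsection{The characteristic polynomial}

Write $v_{j+1}=\varphi_j(A)b$ for $0\le j<k$. The polynomials $\varphi_j$ are
orthonormal for the norm $\|\Om q(A)b\|$, and $\varphi_0$ is a nonzero constant.
We set $K(z)=\sum_{j<k}|\varphi_j(z)|^2$. Let $\psi$ be a polynomial of degree
$k$, with coefficients in $\F$, such that $u=S\psi(A)b$ is a unit vector
orthogonal to $S\Kr_k$.

\begin{proposition}\label{prop:gauss}
Let $\Om$ be a Gaussian-terminated sketch. Then $\hat p$ is a multiple of
\begin{equation}\label{eq:P}
  P=\psi-\frac1{\sqrt d}\sum_{j<k}\xi_j\varphi_j ,
\end{equation}
where $\xi_0,\dots,\xi_{k-1}$ are independent standard Gaussian variables in
$\F$, independent of $\varphi_0,\dots,\varphi_{k-1}$. If moreover $\Om$ is a
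$1/2$-embedding for $\Kr_{k+1}$, then the zeros of $P$ lie in $D$, and
\begin{equation}\label{eq:emb}
  \|P(A)b\|\le\sqrt6,\qquad \|\varphi_j(A)b\|\le\sqrt2,\qquad
  K(z)^{-1/2}\le\sqrt{3/2}\,\rho_k(z).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:min}, $P$ is obtained by removing from $\psi$ its sketched
projection onto $\PP_{k-1}$. This gives \eqref{eq:P} with
$\xi_j=\sqrt d\,(\Om v_{j+1})^*Gu$. The polynomials $\varphi_j$ and the
orthonormal vectors $\Om v_{j+1}$ depend only on the restriction of $G$ to
$S\Kr_k$. As $u\perp S\Kr_k$, the vector $\sqrt d\,Gu$ is standard Gaussian and
independent of this restriction. This proves the first claim.

Now let $\Om$ be a $1/2$-embedding. Since $H=(\Om V)^*\Om AV$, every $y$
satisfies $\|Hy\|\le\|\Om AVy\|\le\sqrt{3/2}\,\|Vy\|\le\sqrt3\,\|y\|$, so the
zeros lie in $D$. Next,
\[
  \|P(A)b\|\le\sqrt2\,\|\Om P(A)b\|\le\sqrt2\,\|\Om\psi(A)b\|
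  \le\sqrt3\,\|\psi(A)b\|\le\sqrt6\,\|u\| .
\]
The other two bounds follow from the embedding property and
\eqref{eq:christoffel}.
\end{proof}

\subsection{Interpolation at the sketched Ritz values}

We begin with a deterministic lemma. It bounds the Lagrange polynomials of $P$
in terms of the distance from $P$ to a polynomial with a multiple zero.

\begin{lemma}\label{lem:koebe}
Let $P$ have degree $k$, let $\varphi\in\PP_{k-1}$, and assume that $P+t\varphi$
has simple zeros for every complex $t$ with $|t|<\tau$. Then for every zero
$\theta$ of $P$ and every $\lambda\in\C$,
\[
  |\varphi(\theta)|\,|\ell_\theta(\lambda)|
  \le4\max\{|P(\lambda)|/\tau,\ |\varphi(\lambda)|\}.
\]
\end{lemma}

\begin{proof}
The claim is immediate if $\varphi(\theta)=0$. It is also immediate if
$P(\lambda)=0$, since then $\lambda=\theta$ or $\ell_\theta(\lambda)=0$. We
exclude both cases.

The polynomials $P+t\varphi$ have a fixed leading coefficient and simple zeros.
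By the implicit function and monodromy theorems, $\theta$ extends to a
holomorphic zero $\theta(t)$ on $|t|<\tau$, and
$\theta'(0)=-\varphi(\theta)/P'(\theta)$. This function is injective. Indeed,
$\theta(t_1)=\theta(t_2)=z$ with $t_1\ne t_2$ implies $P(z)=\varphi(z)=0$. Then
$z$ is a simple zero for all $t$, so $\theta(t)\equiv z$ and
$\varphi(\theta)=0$, which was excluded.

Let $\tau'=\min\{\tau,|P(\lambda)/\varphi(\lambda)|\}>0$. For $|t|<\tau'$ we
have $P(\lambda)+t\varphi(\lambda)\neq0$, so $\theta(t)\neq\lambda$. Koebe's
theorem gives
\[
  |\lambda-\theta|\ge\frac{\tau'}4\,\frac{|\varphi(\theta)|}{|P'(\theta)|},
\]
that is, $|\varphi(\theta)\ell_\theta(\lambda)|\le4|P(\lambda)|/\tau'$.
\end{proof}

We apply the lemma in each of the $k$ directions in which $P$ is random. The
set $Z$ below will contain the points near which $f$ is unbounded.

\begin{theorem}\label{th:nodes}
Let $\Om$ be a Gaussian-terminated sketch, let $Z\subset\C$ be a fixed set of
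$m\ge0$ points, let $0<\delta<1$, and put
\begin{equation}\label{eq:M}
  M=k(2k+m)\sqrt d/\delta .
\end{equation}
With probability at least $1-\delta$, the zeros of $P$ are simple and outside
$Z$, and each zero $\theta$ satisfies
\begin{align}
  K(\theta)^{1/2}\,|\ell_\theta(\lambda)|
   &\le4\big(\sqrt k\,M\,|P(\lambda)|+K(\lambda)^{1/2}\big)
   &&\text{for all }\lambda\in\C, \label{eq:a}\\
  K(\theta)^{1/2}/|P'(\theta)|&\le4\sqrt k\,M\dist(\theta,Z)
   &&\text{if }m\ge1. \label{eq:b}
\end{align}
\end{theorem}

\begin{proof}
Condition on the $\varphi_j$. Since $\varphi_0$ is a nonzero constant, only
finitely many values of $\xi_0$ give $P$ a multiple zero or a zero in $Z$, the
other $\xi_i$ being fixed. So almost surely neither happens.

Fix $j$ and condition also on the $\xi_i$ with $i\neq j$. The discriminant of
$P$ is a polynomial in $\xi_j$ of degree at most $2k-2$. For each $\zeta\in Z$,
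$P(\zeta)$ is an affine function of $\xi_j$. By the previous paragraph, almost
surely none of these functions vanishes identically. Together they have at most
$2k-2+m$ complex zeros. A standard real or complex Gaussian variable lies within
distance $s'$ of a given point with probability at most $s'$. We take
$s'=\sqrt d/M$ and sum over these zeros and over $j$. With probability at least
$1-\delta$, for all $j$ and all $|t|<1/M$, the polynomial $P+t\varphi_j$ has
simple zeros and does not vanish on $Z$.

On this event Lemma~\ref{lem:koebe} gives
$|\varphi_j(\theta)\ell_\theta(\lambda)|\le4(M|P(\lambda)|+|\varphi_j(\lambda)|)$.
Taking the Euclidean norm over $j$ yields \eqref{eq:a}. For $\zeta\in Z$ we have
$|\varphi_j(\zeta)|\le M|P(\zeta)|$ and $P(\zeta)\neq0$. The lemma at
$\lambda=\zeta$ then reads $|\varphi_j(\theta)|\le4M|\zeta-\theta||P'(\theta)|$,
and \eqref{eq:b} follows in the same way.
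\end{proof}

The factor $K(\theta)^{1/2}$ is the point of this result. By \eqref{eq:emb} it
is large wherever GMRES converges quickly. A Ritz value may fall in such a
region, but its Lagrange polynomial is then small in the same proportion.

\section{Analysis of the randomized Arnoldi approximation}\label{sec:analysis}

In this section, $\Om$ is a Gaussian-terminated sketch. We call $\Om$
\emph{good} if it is a $1/2$-embedding for $\Kr_{k+1}$ and the conclusions of
Theorem~\ref{th:nodes} hold. With the sketch sizes of section~\ref{sec:prelim},
this has probability at least $1-2\delta$. The event depends on $Z$, but not
otherwise on $f$.

\subsection{An error bound for diagonalizable matrices}

\begin{theorem}\label{th:diag}
Let $A=X\Lambda X^{-1}$ with $\Lambda$ diagonal, and let
$\kappa=\|X\|\|X^{-1}\|$. If $\Om$ is good for $Z=\emptyset$, then every
function $f:D\to\C$ satisfies
\[
  \|f(A)b-x_k\|\le34\,\kappa\,k^{7/2}\sqrt d\,\delta^{-1}E_k(f).
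\]
\end{theorem}

\begin{proof}
Let $p\in\PP_{k-1}$, $h=f-p$ and $N=\sup_D\rho_k|h|$. By \eqref{eq:interp},
\begin{equation}\label{eq:split}
  f(A)b-x_k=h(A)b-\sum_\theta h(\theta)\,\ell_\theta(A)b .
\end{equation}
For a function $w$ on the spectrum, put $|w|_\Lambda=\|w(\Lambda)X^{-1}b\|$.
This seminorm is monotone in $|w|$, and it satisfies
$\|w(A)b\|\le\|X\|\,|w|_\Lambda$ and $|w|_\Lambda\le\|X^{-1}\|\,\|w(A)b\|$.
From \eqref{eq:emb} we get
\[
  |P|_\Lambda\le\sqrt6\,\|X^{-1}\|,\qquad
  |K^{1/2}|_\Lambda^2=\sum_{j<k}|\varphi_j|_\Lambda^2\le2k\|X^{-1}\|^2 .
\]
On $D$ we have $|h|\le N/\rho_k\le\sqrt{3/2}\,NK^{1/2}$, hence
$\|h(A)b\|\le\kappa\sqrt{3k}\,N$. Taking the seminorm of \eqref{eq:a} gives
\[
  \|\ell_\theta(A)b\|\le4\kappa K(\theta)^{-1/2}\big(\sqrt{6k}\,M+\sqrt{2k}\big)
  \le\kappa\sqrt k\,\big(12M+4\sqrt3\big)\rho_k(\theta).
\]
The $k$ Ritz values lie in $D$, so \eqref{eq:split} has norm at most
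$\kappa k^{3/2}(12M+5\sqrt3)N$. This is at most $17\kappa k^{3/2}MN$, because
$M=2k^2\sqrt d/\delta\ge2$. It remains to take the infimum over $p$.
\end{proof}

For a normal matrix and $d=O(k)$, the factor is $O(k^4/\delta)$. It depends
neither on $n$, nor on eigenvalue gaps, nor on $f$.

\subsection{A lower bound for all Krylov methods}

One may ask why values of $f$ away from the spectrum enter $E_k(f)$. The reason
is that the Krylov vectors cannot rule out an eigenvalue at $z$ with weight
$\rho_k(z)$.

\begin{theorem}\label{th:lower}
Let $A$ be as in Theorem~\ref{th:diag}, let $f:D\to\C$, and let $e<E_k(f)$.
There exist $z\in D$ and a matrix $T$ with $\|T\|\|T^{-1}\|<3$ such that
$A_0=A\oplus z$, $A_1=TA_0T^{-1}$ and $b_0=(b,0)$ satisfy
\[
  A_0^jb_0=A_1^jb_0=(A^jb,0)\quad(0\le j<k),\qquad
  \|f(A_1)b_0-f(A_0)b_0\|>e .
\]
Consequently, any deterministic or randomized method that depends on the matrix
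only through these $k$ vectors has, for one of $A_0$ and $A_1$, an error larger
than $e/2$ with probability at least $1/2$.
\end{theorem}

\begin{proof}
We work over $\C$. Let $p_*(A)b$, with $p_*\in\PP_{k-1}$, be the orthogonal
projection of $f(A)b$ onto $\Kr_k$. By the definition of $E_k(f)$, some $z\in D$
satisfies $\rho_k(z)|f(z)-p_*(z)|>e$. The functional $q(A)b\mapsto q(z)$ on
$\Kr_k$ has norm $1/\rho_k(z)$. Hence there is a unit vector $w\in\Kr_k$ with
$w^*q(A)b=\rho_k(z)q(z)$ for all $q\in\PP_{k-1}$. Set
\[
  T=\begin{pmatrix}I&0\\-w^*&1\end{pmatrix},
\]
whose condition number is $(3+\sqrt5)/2$. Since $T^{-1}b_0=(b,\rho_k(z))$, every
function $h$ satisfies
\[
  h(A_0)b_0=(h(A)b,\,0),\qquad
  h(A_1)b_0=\big(h(A)b,\ \rho_k(z)h(z)-w^*h(A)b\big).
\]
The last entry vanishes for $h\in\PP_{k-1}$. For $h=f$ it equals
$\rho_k(z)(f(z)-p_*(z))$. Finally, the output of the method has the same law for
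both matrices, and no vector is within $e/2$ of both answers.
\end{proof}

The matrices $A_0$ and $A_1$ have norm less than $6$, eigenvector condition
number at most $3\kappa$, and the same weight $\rho_k$ as $A$. Thus $k$ steps of
Algorithm~\ref{alg:main} come within a factor $O(\kappa k^4/\delta)$ of what any
method can guarantee from $k-1$ Krylov steps, unless that method has prior
information which excludes such matrices.

\subsection{An error bound for general matrices}

We now drop diagonalizability. The function must then be holomorphic near the
spectrum, but it remains arbitrary elsewhere. It may also have simple poles, or
weaker singularities, at the points of $Z$.

\begin{theorem}\label{th:general}
Let $Z$ have $m\ge1$ points and let $\Om$ be good for $Z$. Let $\Sigma$ be a
compact set whose interior contains the spectrum of $A$. Let $0<\eta\le1$, and
assume that $U=\{z:\dist(z,\Sigma)<\eta\}$ is contained in $D\setminus Z$. Then
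every $f:D\setminus Z\to\C$ that is holomorphic on $U$ satisfies
\[
  \|f(A)b-x_k\|\le\frac{156\,k^{3/2}M}{\eta^2}\ \inf_{p\in\PP_{k-1}}\
  \sup_{z\in D\setminus(\Sigma\cup Z)}
  \dist(z,Z)\,\|(zI-A)^{-1}\|\,\rho_k(z)\,|f(z)-p(z)| .
\]
\end{theorem}

\begin{proof}
Fix $p$, put $h=f-p$, and let $N$ be the supremum above. Define
$\omega(z)=\max\{0,\,1-2\dist(z,\Sigma)/\eta\}$. Almost everywhere,
$|\bar\partial\omega|\le1/\eta$, and $\bar\partial\omega=0$ outside
$B=\{0<\dist(z,\Sigma)<\eta/2\}$. The function $\omega h$, extended by zero, is
Lipschitz with compact support. It equals $h$ on $\Sigma$, and
$\bar\partial(\omega h)=h\,\bar\partial\omega$.

We apply the Cauchy--Green formula to $\omega h$ and use \eqref{eq:resolvent}.
The resulting identity is between holomorphic functions in the interior of
$\Sigma$, so it can be evaluated at $A$. This gives
\begin{equation}\label{eq:two}
\begin{split}
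  f(A)b-x_k={}&-\frac1\pi\int_Bh(\zeta)\,\bar\partial\omega(\zeta)\,
    (\zeta I-A)^{-1}\frac{P(A)b}{P(\zeta)}\,da(\zeta)\\
   &-\sum_{\theta\notin\Sigma}(1-\omega(\theta))\,h(\theta)\,\ell_\theta(A)b .
\end{split}
\end{equation}

Consider first the sum. For $\theta\notin\Sigma$ we have
$\ell_\theta(A)b=(A-\theta I)^{-1}P(A)b/P'(\theta)$. By \eqref{eq:emb} and
\eqref{eq:b},
\[
  \|\ell_\theta(A)b\|\le12\sqrt k\,M\dist(\theta,Z)\,\|(\theta I-A)^{-1}\|\,\rho_k(\theta).
\]
The sum therefore has norm at most $12k^{3/2}MN$.

For the integral, let $\zeta\in B$ with $P(\zeta)\neq0$. Choose $q\in\PP_{k-1}$
with $q(\zeta)=1$ and $\|q(A)b\|=\rho_k(\zeta)$. Expanding $q$ in the
$\varphi_j$ shows that $|q(\theta)|\le\sqrt{3/2}\,\rho_k(\zeta)K(\theta)^{1/2}$.
Lagrange interpolation of $q$ gives
\[
  \frac1{P(\zeta)}=\sum_\theta\frac{q(\theta)}{P'(\theta)(\zeta-\theta)} .
\]
We use \eqref{eq:emb} and \eqref{eq:b} again, and then the inequalities
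$\dist(\theta,Z)\le\dist(\zeta,Z)+|\zeta-\theta|$ and $\dist(\zeta,Z)\ge\eta/2$:
\[
  \frac{\|P(A)b\|}{|P(\zeta)|}
  \le12\sqrt k\,M\rho_k(\zeta)\sum_\theta\frac{\dist(\theta,Z)}{|\zeta-\theta|}
  \le12\sqrt k\,M\rho_k(\zeta)\dist(\zeta,Z)
      \sum_\theta\Big(\frac1{|\zeta-\theta|}+\frac2\eta\Big).
\]
The disc $D$ has area $4\pi$, and $\int_D|\zeta-\theta|^{-1}da(\zeta)\le4\pi$.
So the integral term in \eqref{eq:two} has norm at most
$12k^{3/2}MN(4/\eta+8/\eta^2)\le144k^{3/2}MN/\eta^2$. Adding the two bounds
concludes the proof.
\end{proof}

\subsection{A convergence result}

We say that $\W$ is a \emph{$c$-spectral set} for $A$ if
$\|q(A)\|\le c\max_\W|q|$ for all polynomials $q$. The numerical range is one,
with $c=1+\sqrt2$ \cite{CP}. So is any compact set containing the spectrum of a
diagonalizable matrix, with $c=\kappa$. By Cauchy's formula, so is a set
containing the $\varepsilon$-pseudospectrum whose boundary has length $l$, with
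$c=l/(2\pi\varepsilon)$.

\begin{corollary}\label{cor:rate}
Let $\W$ be a regular $c$-spectral set for $A$, with Green function $g$. Let $Z$
have $m\ge1$ points, and let $\gamma>0$ satisfy $\{g<\gamma\}\subset D\setminus Z$.
Assume that $f$ is holomorphic on $\{g<\gamma\}$ and that
$\dist(z,Z)|f(z)|\le F$ on $D\setminus Z$. For every $0<\gamma'<\gamma$ there is
a constant $C$, depending only on $\W$, $\gamma$ and $\gamma'$, such that every
sketch that is good for $Z$ gives
\[
  \|f(A)b-x_k\|\le C\,c^2F\,k^{3/2}M\,e^{-\gamma'k}.
\]
\end{corollary}

\begin{proof}
By Runge's theorem, $\W$ contains the spectrum and
$\|(zI-A)^{-1}\|\le c/\dist(z,\W)$ outside $\W$. Choose
$\gamma'<\gamma''<\gamma$ and $\Sigma=\{g\le\gamma''\}$. Let $\eta$ be the
smaller of $1$ and the distance from $\Sigma$ to $\{g\ge\gamma\}$. Outside
$\Sigma$, \eqref{eq:fekete} gives $\rho_k\le cC_1e^{-\gamma'k}$. We conclude by
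Theorem~\ref{th:general} with $p=0$.
\end{proof}

If $f$ has no holomorphic extension to a larger sublevel set of $g$, then
$e^{-\gamma}$ is the rate of best polynomial approximation of $f$ on $\W$, by
the Bernstein--Walsh theorem \cite[Section 6.3]{Ransford}. For $\W=W(A)$ we
recover the rate of deterministic Arnoldi \cite{BR}, with a sketch of constant
distortion. For smaller sets $\W$ we obtain rates that the numerical range
cannot give, and the algorithm does not need to know $\W$.

\section{Analysis of the restarted method}\label{sec:restart}

We now take $\F=\C$, which is allowed for real data as well. The restarted
method \cite{EE,GMAM} performs $L$ cycles of $k$ steps. Starting from
$b^{(0)}=b$, cycle $l$ runs the loop of Algorithm~\ref{alg:main} on $b^{(l-1)}$
and obtains a characteristic polynomial $\hat p_l$. The next cycle starts from
the residual vector, that is, up to scaling, from
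\[
  b^{(l)}=\hat p_l(A)\,b^{(l-1)} .
\]
This is the polynomial filter of \cite{dDG} with all the Ritz values as shifts.
The approximation after $L$ cycles is $x^{(L)}=(\I f)(A)b$, where $\I$
interpolates at the zeros of $\Pi=\hat p_1\cdots\hat p_L$. It can be updated
cycle by cycle while storing only $k+O(1)$ long vectors \cite{EE}.

Cycle $l$ uses a Gaussian-terminated sketch $G_lS_l$ for its own Krylov
subspace, with $G_l$ independent of $S_l$ and of the past. In this section
$G_lS_l$ need not be an embedding, and any $d\ge k$ is allowed. We first analyze
one cycle.

\begin{lemma}\label{lem:cycle}
For every $\zeta\in\C$, we have
$\E\big[\|\hat p(A)b\|/|\hat p(\zeta)|\big]\le7\sqrt d\,\rho_k(\zeta)$.
\end{lemma}

\begin{proof}
Let $\pi_0,\dots,\pi_k$, with $\deg\pi_j=j$, be orthonormal for the norm
$\|Sq(A)b\|$. The matrix $\sqrt d\,GS[\pi_0(A)b,\dots,\pi_k(A)b]=[G',w]$ is
standard complex Gaussian of size $d\times(k+1)$. By \eqref{eq:min}, $\hat p$ is
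a multiple of $\pi_k+\sum_{j<k}y_j\pi_j$ with $y=-(G')^\dagger w$.

The law of $y$ is unitarily invariant. Given $G'$, its first coordinate is a
centered Gaussian variable of variance $1/\chi^2$. Here $\chi$ is the distance
from the first column of $G'$ to the span of the others, so $\chi^2$ has the law
$\mathrm{Gamma}(d-k+1)$. A unitarily invariant law is determined by the law of
one coordinate. Hence $y$ is distributed as $\nu/\chi$, with
$\nu=(\nu_1,\dots,\nu_k)$ standard complex Gaussian and independent of $\chi$.

Put $K_S=\sum_{j<k}|\pi_j(\zeta)|^2$. After a unitary change of the coordinates
of $\nu$, the ratio $\|S\hat p(A)b\|/|\hat p(\zeta)|$ is distributed as
\begin{equation}\label{eq:law}
  \frac{(Y+|\nu_1|^2)^{1/2}}{K_S^{1/2}\,|\nu_1-\alpha|},\qquad
  Y=\chi^2+\sum_{j\ge2}|\nu_j|^2,\qquad \alpha=-\frac{\chi\,\pi_k(\zeta)}{K_S^{1/2}} .
\end{equation}
Here $(Y,\alpha)$ is independent of $\nu_1$, and $\E Y=d$. For fixed $\alpha$ we
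have $\E|\nu_1-\alpha|^{-1}\le\E|\nu_1|^{-1}=\sqrt\pi$, because the Gaussian
density is radially decreasing. Separating the cases $|\nu_1-\alpha|\ge1$ and
$|\nu_1-\alpha|<1$ also gives
\[
  \E\frac{|\nu_1|}{|\nu_1-\alpha|}\le\frac{\sqrt\pi}2+2\max_{t\ge0}te^{-t^2}<2 .
\]
So \eqref{eq:law} has expectation at most $(\sqrt{\pi d}+2)K_S^{-1/2}$. Finally,
$\|\hat p(A)b\|\le\sqrt2\,\|S\hat p(A)b\|$ and
$K_S^{-1/2}\le\sqrt{3/2}\,\rho_k(\zeta)$, while
$\sqrt3(\sqrt{\pi d}+2)\le7\sqrt d$.
\end{proof}

We consider functions of the form
\begin{equation}\label{eq:cauchy}
  f(z)=a_0+\int\Big(\frac1{\zeta-z}-\frac{\mathbf 1_{|\zeta|>1}}\zeta\Big)d\mu(\zeta),
  \qquad\int\frac{d|\mu|(\zeta)}{1+|\zeta|^2}<\infty ,
\end{equation}
where $\mu$ is a locally finite complex measure whose support does not meet the
spectrum of $A$. The integral converges absolutely for almost every $z$. This
class contains the Stieltjes functions, $z^\beta$ for $-1\le\beta<1$, $\log z$
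and $\operatorname{sign}(\operatorname{Re}z)$. Define
$\bar\rho_k(\zeta)=\min\{\|q(A)\|:q\in\PP_{k-1},\ q(\zeta)=1\}$.

\begin{theorem}\label{th:restart}
For $f$ as in \eqref{eq:cauchy} and every $L\ge1$,
\[
  \E\|f(A)b-x^{(L)}\|\le\int\|(\zeta I-A)^{-1}\|\ 7\sqrt d\,\rho_k(\zeta)\,
  \big(7\sqrt d\,\bar\rho_k(\zeta)\big)^{L-1}\,d|\mu|(\zeta).
\]
In particular, if $k\ge2$ and $7\sqrt d\,\bar\rho_k\le\vartheta<1$ on the
support of $\mu$, then the expected error is $O(\vartheta^L)$ and
$x^{(L)}\to f(A)b$ almost surely.
\end{theorem}

\begin{proof}
In \eqref{eq:P}, the variable $\xi_0$ has a density in $\C$ and multiplies a
nonzero constant. A polynomial maps null sets to null sets. Hence, given the
past, the Ritz values of a cycle almost surely avoid any prescribed set of zero
area. So almost surely all $Lk$ Ritz values are distinct, the integral
\eqref{eq:cauchy} converges absolutely at each of them, and none is an
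eigenvalue of $A$. The last property makes $\hat p_l(A)$ invertible, so no cycle
breaks down.

The operator $\I$ is a finite combination of point evaluations and reproduces
constants. Thus \eqref{eq:resolvent} gives
\[
  f(A)b-x^{(L)}=\int(\zeta I-A)^{-1}\frac{b^{(L)}}{\Pi(\zeta)}\,d\mu(\zeta).
\]
For fixed $\zeta$, Lemma~\ref{lem:cycle} applied to $b^{(l-1)}/\|b^{(l-1)}\|$
yields
\[
  \E\Big[\frac{\|b^{(l)}\|}{|\hat p_l(\zeta)|}\ \Big|\ \text{past}\Big]
  \le7\sqrt d\,\bar\rho_k(\zeta)\,\|b^{(l-1)}\| ,
\]
and $\rho_k$ may replace $\bar\rho_k$ when $l=1$. We iterate and use Tonelli's
theorem. For $k\ge2$ the integral with $L=1$ is finite, since
$\rho_k(\zeta)\le|\zeta|^{-(k-1)}$. Under the stated condition the expected
errors are therefore summable, which gives almost sure convergence.
\end{proof}

Suppose that $\W$ is a regular $c$-spectral set and that $g\ge\gamma>0$ on the
support of $\mu$. For any $\gamma'<\gamma$, \eqref{eq:fekete} allows
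$\vartheta=7cC_1\sqrt d\,e^{-\gamma'k}$. With $d=O(k)$, the restarted method
converges for every sufficiently large $k$, and the bound on its rate per
product with $A$ approaches $e^{-\gamma}$. The theorem makes no claim for
shorter cycles or for a real Gaussian factor.

\section{Examples}\label{sec:examples}

The examples in this section are analytic. We report no numerical experiments.

\subsection{Functions with a branch cut}

Let $W(A)$ lie in the open right half-plane, and let $f$ be $z^{-1/2}$,
$z^{1/2}$ or $\log z$, with the value from either side on the cut. After
scaling, Corollary~\ref{cor:rate} applies with $\W$ a convex set containing
$W(A)$ in that half-plane, $Z=\{0\}$ and $\gamma=\min_{t\le0}g(t)$. This answers
the question raised in the introduction. The method converges at the rate of
deterministic Arnoldi, even if Ritz values fall on the cut.

Now let $f(z)=\operatorname{sign}(\operatorname{Re}z)$, and let $A$ have
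eigenvalues in both half-planes. Then $W(A)$ meets the imaginary axis and gives
no bound. The corollary applies to any regular $c$-spectral set that avoids this
axis, with $\gamma$ the minimum of $g$ on the axis.

\subsection{The embedding property is not sufficient}

Let $R$ be the plane rotation by an angle $\phi<\pi/4$ with
$\cos2\phi=t^2>0$, and take
\[
  A=R\oplus(-R),\qquad b=(1,0,1,0)^T/\sqrt2,\qquad k=2,\qquad
  f(z)=\operatorname{sign}(\operatorname{Re}z).
\]
The matrix $A$ is orthogonal, and its eigenvalues are at distance at least
$1/\sqrt2$ from the imaginary axis. We have $b^TAb=0$ and $b^TA^2b=t^2$, so
deterministic Arnoldi gives
\[
  H=\begin{pmatrix}0&t^2\\1&0\end{pmatrix},\qquad x_2=Ab/t,\qquad
  \|f(A)b-x_2\|\ge1/t-1 .
\]
The error is unbounded as $t\to0$, while $\kappa=1$ and $E_2(f)\le1$. Hence no
bound of the form \eqref{eq:introbound} holds for $\Om=I$, although $I$ is an
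embedding without distortion.

The same example defeats a sparse sign sketch with $d$ rows and $j$ nonzeros per
column. Pad $A$ with an identity block and $b$ with zeros, and choose
orthonormal coordinates in which $\Kr_3$ is spanned by $e_1,e_2,e_3$. With
probability at least $1-3j^2/d$, the first three columns of the sketch have
disjoint supports. The sketch is then an isometry on $\Kr_3$ and returns the
same $x_2$. Multiplying it by a Gaussian matrix restores the guarantee of
Theorem~\ref{th:diag}.

\subsection{The factor $\sqrt d$ is attained}

Let $A$ be the cyclic shift of order $n>k$, and take $b=e_1$, $S=I$, $\F=\C$ and
$f(z)=1/z$. Then $\pi_j(z)=z^j$ and $\rho_k(0)=1$. The error is distributed as
\eqref{eq:law} with $K_S=1$ and $\alpha=0$. Its expectation is at least
$\sqrt\pi\,\E\sqrt Y$, where $Y$ has the law $\mathrm{Gamma}(d)$, and this is of
order $\sqrt d$. Lemma~\ref{lem:cycle}, and Theorem~\ref{th:restart} for $L=1$,
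are therefore sharp up to an absolute constant.

\end{document}
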